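\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\L}{\mathbb{L}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\c}{\vec c}
\newcommand{\x}{\vec x}
\newcommand{\y}{\vec y}
\newcommand{\z}{\vec z}
\newcommand{\w}{\vec\omega}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
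\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\modd}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}

\begin{document}

\title[Tilting objects on hypersurface stacks]{Tilting objects on the hypersurface stacks of loop-free invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F08, 16G50, 18G80}
\keywords{Invertible polynomial, tilting object, matrix factorization, Geigle-Lenzing projective space, upset}

\begin{abstract}
Let $f$ be an invertible polynomial and $\X$ the quotient stack of the punctured hypersurface $f=0$ by its maximal diagonal symmetry group. Lekili and Ueda asked whether $\Db(\coh\X)$ has a tilting object. We answer this affirmatively, in every dimension, for all Thom-Sebastiani sums of polynomials of chain and Fermat type. When $\X$ is Fano, the tilting object is obtained by completing a family of matrix factorizations with line bundles. Otherwise we obtain a full strong exceptional sequence. Polynomials with a summand of loop type are not covered.
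\end{abstract}

\maketitle

\section{Introduction}

Invertible polynomials form a basic class of examples in singularity theory and mirror symmetry. By Kreuzer and Skarke \cite{KS}, each of them is a Thom-Sebastiani sum of polynomials of Fermat, chain and loop type. Such a polynomial $f$ is homogeneous for a maximal grading group $\L$, and so it gives two triangulated categories. One is the stable category $\underline{\mathsf{CM}}^{\L}R$ of graded Cohen-Macaulay modules over its hypersurface ring $R$. The other is the derived category of the smooth proper stack
\[\X=[(\Spec R\setminus\{0\})/\Spec\kk[\L]].\]
If $f$ is a Brieskorn-Pham polynomial, that is, a sum of Fermat monomials, then $\X$ is a Geigle-Lenzing projective space \cite{GL,HIMO}.

Tilting theory for the stable category has received much attention. Tilting objects were constructed for Brieskorn-Pham polynomials in \cite{FU,KLM}, for chain polynomials by Hirano and Ouchi \cite{HO}, and in at most three variables in \cite{HS,Kr}. Full exceptional sequences were given in \cite{AT} for chain polynomials and in \cite{FKK1} in general.

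Less is known about $\X$. In the introduction of \cite{LU}, Lekili and Ueda ask whether $\Db(\coh\X)$ has a tilting object for every invertible polynomial. In the Brieskorn-Pham case there is a tilting bundle consisting of line bundles, by Ishii and Ueda \cite{IU}, see also \cite{HIMO}. Line bundles do not suffice in general, as Favero, Kaplan and Kelly \cite{FKK2} showed for a cubic threefold of loop type. Orlov's theorem \cite{O} reduces the Calabi-Yau case to the stable category. In the Fano case it produces a full exceptional sequence, which need not be strong. In the anti-Fano case it only realizes $\Db(\coh\X)$ as an admissible subcategory of the stable category, and this does not by itself give a full exceptional sequence.

Chen, Ruan and Weng \cite{CRW} recently built tilting bundles on the Geigle-Lenzing projective planes of type $(2,2,2,p)$ out of the stable category. They complete a family of Cohen-Macaulay modules by line bundles, select the degrees by means of upsets in $\L$, and prove generation by moving exact sequences along the grading group. We follow them in completing by line bundles in the Fano case. Their verification of rigidity rests on the stable category being of Dynkin type, which is rarely true here. We use a function $\lambda:\L\to\Z$ which prescribes, for each degree, the homological position of the generators of that degree.

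In this paper, we prove that \emph{$\Db(\coh\X)$ has a tilting object whenever $f$ has no summand of loop type}. There is no restriction on the dimension, on the number of summands or on the sign of the canonical class. To our knowledge, this is the first such result in all dimensions and for both signs beyond the Brieskorn-Pham case. The question for polynomials containing a loop is left open, see Remark \ref{loops}.

The paper is arranged as follows. Section \ref{sec:pre} fixes notation and recalls Orlov's equivalences. In Section \ref{sec:functors}, we compute morphisms for two functors, modelled on those of \cite{HO}, which add variables to $f$. In Section \ref{sec:fano}, we introduce the function $\lambda$ and treat the Fano case, see Theorem \ref{fano}. In Section \ref{sec:antifano}, we choose an upset adapted to the sequence of Hirano and Ouchi and treat the remaining cases, see Theorem \ref{antifano}. Section \ref{sec:end} combines the two results in Theorem \ref{main} and gives examples.

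\section{Preliminaries}\label{sec:pre}

Throughout, $\kk$ is an algebraically closed field of characteristic zero and $D=\Hom_\kk(-,\kk)$. We write $\Hom^*(X,Y)=\bigoplus_{p\in\Z}\Hom(X,Y[p])$. An object $T$ of a triangulated category is \emph{tilting} if $\Hom(T,T[p])=0$ for all $p\ne0$ and $\thick T$ is the whole category.

\subsection{Loop-free invertible polynomials}
Fix $n\ge2$, integers $a_1,\dots,a_n\ge2$ and $\varepsilon_1,\dots,\varepsilon_n\in\{0,1\}$ with $\varepsilon_n=0$. Put
\begin{equation}\label{f}
f=m_1+\dots+m_n,\qquad m_i=X_i^{a_i}X_{i+1}^{\varepsilon_i}.
\end{equation}
Up to renumbering the variables, these are the Thom-Sebastiani sums of chain and Fermat polynomials with exponents at least two. We call them \emph{loop-free}.

Let $\L$ be the abelian group generated by $\x_1,\dots,\x_n,\c$ with relations $a_i\x_i+\varepsilon_i\x_{i+1}=\c$. The ring $R=\kk[X_1,\dots,X_n]/(f)$ is $\L$-graded by $\deg X_i=\x_i$. Let $\mm$ be its irrelevant ideal. Then $\coh\X$ is the quotient of $\modd^{\L}R$ by the modules of finite length.

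For $1\le i\le n+1$, let $\L_i$ be the subgroup generated by $\x_i,\dots,\x_n,\c$. The relations are triangular, so $\L_i/\L_{i+1}$ is cyclic of order $a_i$ with generator $\x_i$. Hence every $\y\in\L$ has a unique \emph{normal form}
\begin{equation}\label{nf}
\y=\sum_{i=1}^nr_i\x_i+h\c,\qquad 0\le r_i\le a_i-1,\quad h\in\Z.
\end{equation}

Let $\L_+$ be the monoid generated by the $\x_i$, and write $\y\le\z$ if $\z-\y\in\L_+$. An \emph{upset} is a subset $I\subset\L$ with $I+\L_+\subset I$. The homomorphism $\delta:\L\to\mathbb Q$ with $\delta(\c)=1$ is positive on each $\x_i$. The dualizing element is $\w=\c-\sum_i\x_i$. We call $\X$ \emph{Fano}, \emph{Calabi-Yau} or \emph{anti-Fano} according as $\delta(\w)$ is negative, zero or positive.

We write $M\{\y\}:=M(-\y)$, so that $R\{\y\}$ and $\kk\{\y\}$ are generated in degree $\y$.

\subsection{Matrix factorizations}
Put $S_i=\kk[X_i,\dots,X_n]$ and $f_i=m_i+\dots+m_n$. Let $\TT_i$ be the homotopy category of $\L_i$-graded matrix factorizations of $f_i$, and let $\TT=\TT_1$. In particular $\TT_{n+1}\simeq\Db(\modd\kk)$.

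For $i\le n$ we identify $\TT_i$ with the graded singularity category of $S_i/(f_i)$, which is also its stable category of graded Cohen-Macaulay modules \cite{Bu,E}. We have $\{\c\}[2]\simeq\mathrm{id}$. Since $f_i$ has an isolated singularity, $\Hom^*$ is finite dimensional in $\TT_i$. By Auslander-Reiten duality, see e.g.\ \cite{AT}, the Serre functor of $\TT_i$ is
\begin{equation}\label{serre}
\Se_i=\{\x_i+\dots+\x_n\}[n-i+1].
\end{equation}
A non-zero object $M$ satisfies $\Hom^*(M,\kk\{\y\})\ne0$ for some $\y$, as one sees from a generator of a Cohen-Macaulay representative without free summands. Therefore an exceptional sequence in $\TT_i$ is full as soon as it generates all $\kk\{\y\}$.

For a variable $u$ and a homogeneous polynomial $v$ with $\deg uv=\c$, let $\langle u;v\rangle$ be the Koszul factorization of $uv$. It has one even generator of degree $0$ and one odd generator of degree $\deg u$. If $f_i=\sum_tX_tv_t$, where $t$ runs over some set of indices, then $\bigotimes_t\langle X_t;v_t\rangle$ represents the quotient of $S_i$ by these $X_t$.

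Let $Y$ be a matrix factorization of $f_i-uv$. The projection
\begin{equation}\label{replace}
\langle u;v\rangle\otimes Y\longrightarrow(S_i/(u))\otimes Y
\end{equation}
is surjective with contractible kernel. So morphisms from a matrix factorization to the left-hand side can be computed by the Hom complex into the right-hand side.

\subsection{Upsets and Orlov's equivalences}
Let $I$ be a non-empty upset on which $\delta$ is bounded below. It contains all elements of sufficiently large degree. Say that $F\in\Db(\modd^{\L}R)$ \emph{lives in $I$} if $H^*(F)_{\y}=0$ for all $\y\notin I$. Equivalently, all generators of its minimal free resolution have degrees in $I$. Put
\begin{align*}
\DD_I&=\{F\mid F\text{ lives in }I,\ H^*_\mm(F)_{\y}=0\text{ for all }\y\in I\},\\
\CC_I&=\{F\mid F\text{ lives in }I,\ H^*_\mm(F)_{\y}=0\text{ for all }\y\in I+\w\}.
\end{align*}
By local duality, we have
\begin{equation}\label{local}
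\Hom^*(F,R\{\y\})=0\iff H^*_\mm(F)_{\y+\w}=0.
\end{equation}

\begin{theorem}[\cite{O}]\label{orlov}
The following assertions hold.
\begin{itemize}
\item[(a)] Sheafification gives an equivalence $\DD_I\simeq\Db(\coh\X)$.
\item[(b)] The quotient functor gives an equivalence $\CC_I\simeq\TT$. Let $\Phi$ be a quasi-inverse. Every $F$ living in $I$ fits into a triangle $\Phi F\to F\to P\to\Phi F[1]$ with $P\in\thick\{R\{\y\}\mid\y\in I\}$.
\end{itemize}
\end{theorem}

Orlov states this for half-lines in $\Z$. The use of upsets is taken from \cite{HIMO}, and the proof is unchanged. A quasi-inverse in (a) is $G\mapsto\bigoplus_{\y\in I}\mathbf R\Gamma(\X,G(\y))$. In (b), $\Phi M$ is the quotient of the minimal complete resolution of $M$ by the subcomplex spanned by the generators whose degrees are not in $I$.

By \eqref{local} and Theorem \ref{orlov}(b), we have for $M\in\TT$ and $s\in\Z$
\begin{equation}\label{gens}
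\Hom(\Phi M,\kk\{\y\}[s])=
\begin{cases}\Hom_\TT(M,\kk\{\y\}[s])&\text{if }\y\in I,\\0&\text{if }\y\notin I.\end{cases}
\end{equation}

\subsection{Universal extensions}
Our convention for an exceptional sequence $\EE=(E_1,\dots,E_N)$ is that $\Hom^*(E_b,E_a)=0$ for $a<b$. We denote by $\UU(\EE)$ the smallest extension-closed subcategory containing $0$ and all $E_a[p]$ with $p\ge0$. The next construction is standard, compare \cite{AI,HP}.

\begin{lemma}\label{silting}
Let $\EE$ be an exceptional sequence in a triangulated category in which $\Hom^*$ is finite dimensional. Then there is $T\in\UU(\EE)$ such that $\thick T=\thick\EE$ and $\Hom(T,U[p])=0$ for all $U\in\UU(\EE)$ and $p>0$.
\end{lemma}

\begin{proof}
Fix $a$ and put $U_a=E_a$. For $b=a+1,\dots,N$, define $U_b$ by the triangle
\[U_b\to U_{b-1}\to V_b\to U_b[1],\qquad V_b=\bigoplus_{p\ge1}D\Hom(U_{b-1},E_b[p])\otimes E_b[p],\]
where the second map is the canonical one. Then $U_b\in\UU(\EE)$. The map $\Hom(V_b,E_b[p])\to\Hom(U_{b-1},E_b[p])$ is bijective for all $p\ge1$, so $\Hom(U_b,E_b[p])=0$ for $p\ge1$. Morphisms to shifts of $E_1,\dots,E_{b-1}$ are unchanged by this step.

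Thus $T_a:=U_N$ has no morphisms to positive shifts of members of $\EE$. It is an iterated extension of $E_a$ and shifts of later members. Hence $T=\bigoplus_aT_a$ has the required properties.
\end{proof}

\section{Two induction functors}\label{sec:functors}

In this section, we compare $\TT_i$ with $\TT_{i+1}$ and $\TT_{i+2}$ by functors of the kind used in \cite{HO}. Fix $i\le n$ and write $a=a_i$ and $a'=a_{i+1}$. Define
\[\psi:\TT_{i+1}\to\TT_i,\qquad\psi Y=\langle X_i;m_i/X_i\rangle\otimes Y.\]
If $\varepsilon_i=1$, define also
\[\varphi:\TT_{i+2}\to\TT_i,\qquad\varphi Z=\langle X_{i+1};X_i^{a}+m_{i+1}/X_{i+1}\rangle\otimes Z.\]
These are triangle functors commuting with degree shifts. We have $\psi(\kk)=\kk$, and $\varphi(\kk)$ is the module $P_i:=S_i/(X_{i+1},\dots,X_n)=\kk[X_i]$. We put
\[\psi_rY=(\psi Y)\{r\x_i\},\qquad\varphi_{\rho,h}Z=(\varphi Z)\{\rho\x_i+h\x_{i+1}\}.\]
For $Z\in\TT_{i+2}$, the symbol $\psi_hZ$ means the corresponding object $(\psi Z)\{h\x_{i+1}\}$ of $\TT_{i+1}$.

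\begin{lemma}\label{homs}
Let $0\le r,r'\le a-2$, $0\le\rho\le a-1$ and $0\le h,h'\le a'-1$. Then for all $p\in\Z$ the following assertions hold.
\begin{itemize}
\item[(a)] $\Hom(\psi_rY,\psi_{r'}Y'[p])$ is $\Hom(Y,Y'[p])$ if $r'=r$, is $\Hom(Y,Y'[p-1])$ if $r'=r+1$, and is zero otherwise.
\item[(b)] $\Hom(\psi_rY,\varphi_{\rho,h}Z[p])$ is $\Hom(Y,\psi_hZ[p-1])$ if $\rho=r+1$, and is zero otherwise.
\item[(c)] $\Hom(\varphi_{\rho,h}Z,\psi_rY[p])$ is $\Hom(\psi_hZ,Y[p])$ if $\rho=r$, and is zero otherwise.
\item[(d)] $\Hom(\varphi_{\rho,h}Z,\varphi_{\rho,h'}Z'[p])$ is $\Hom(Z,Z'[p])$ if $h=h'$, and is zero otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\HH(F,G)$ for the direct sum of the Hom complexes from $F$ to $G\{\y\}$ over all twists $\y$. In each case we replace the target as in \eqref{replace}. We denote by $\theta$ the dual of the odd generator of the Koszul factor in the source.

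(a) Both $X_i$ and $m_i/X_i$ act as zero on the target, since $a\ge2$. Hence
\[\HH(\psi Y,\psi Y')\simeq\HH(Y,Y')\oplus\theta\HH(Y,Y'),\]
where $\theta$ has twist $\x_i$ and cohomological degree $1$. The twists in $\HH(Y,Y')$ lie in $\L_{i+1}$. So a non-zero morphism requires $r'-r\equiv0$ or $1$ modulo $a$. As $|r'-r|\le a-2$, this means $r'-r\in\{0,1\}$, and the formula follows.

(b) The target becomes $\kk[X_i]\otimes N$, where $N$ is the replacement of $\psi Z$. The element $m_i/X_i$ is divisible by $X_{i+1}$, so it acts as zero. Thus the Hom complex is the tensor product of $\HH(Y,N)$ with $X_i:\kk[X_i]\to\theta\kk[X_i]$. It is quasi-isomorphic to $\theta\HH(Y,\psi Z)$. Comparing twists modulo $\L_{i+1}$ gives $\rho=r+1$.

(c) The target is killed by $X_i$, and setting $X_i=0$ in $\varphi Z$ gives $\psi Z$. So the Hom complex is $\HH(\psi Z,Y)$. Comparing twists gives $\rho=r$.

(d) Both $X_{i+1}$ and $m_{i+1}/X_{i+1}$ act as zero on the target. Thus the Hom complex is the tensor product of $\HH(Z,Z')$ with $X_i^a:\theta\kk[X_i]\to\kk[X_i]$. It is quasi-isomorphic to $\kk[X_i]/(X_i^a)\otimes\HH(Z,Z')$. Comparing twists modulo $\L_{i+1}$ shows that only $X_i^0$ contributes. Comparing them modulo $\L_{i+2}$ then gives $h=h'$.
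\end{proof}

The following relations allow us to move along $\L$ in the direction $\x_i$.

\begin{lemma}\label{slide}
Let $\y\in\L_i$.
\begin{itemize}
\item[(a)] If $\varepsilon_i=0$, then $\kk\{\y+(a-1)\x_i\}[1]$ is an iterated extension in $\TT_i$ of the objects $\kk\{\y+r\x_i\}$ with $0\le r\le a-2$.
\item[(b)] If $\varepsilon_i=1$, there is a triangle $P_i\{\y+\x_i\}\to P_i\{\y\}\to\kk\{\y\}\to P_i\{\y+\x_i\}[1]$ in $\TT_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The module $\kk[X_i]/(X_i^a)$ is the quotient of $S_i/(f_i)$ by the regular sequence $X_{i+1},\dots,X_n$, so it vanishes in $\TT_i$. Hence its socle, shifted by $[1]$, is isomorphic to $\kk[X_i]/(X_i^{a-1})$. The composition series of the latter gives the assertion.

(b) This comes from multiplication by $X_i$ on $\kk[X_i]$.
\end{proof}

\section{The Fano case}\label{sec:fano}

Our aim in this section is the following result.

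\begin{theorem}\label{fano}
Let $f$ be loop-free with $\delta(\w)\le0$. Then $\Db(\coh\X)$ has a tilting object.
\end{theorem}

We first introduce a class of complexes without negative self-extensions. We then construct an exceptional sequence whose universal extension belongs to this class.

\subsection{Linear complexes}

\begin{definition}
For $\y\in\L$ with normal form \eqref{nf}, put
\[\lambda(\y)=2h+\#\{i\mid r_i=a_i-1\}.\]
A complex $F\in\Db(\modd^{\L}R)$ is \emph{$\lambda$-linear} if $\Hom(F,\kk\{\y\}[s])=0$ whenever $s\ne\lambda(\y)$. In other words, a summand $R\{\y\}$ of its minimal free resolution can occur only in homological degree $\lambda(\y)$.
\end{definition}

Clearly $\lambda(\y+\c)=\lambda(\y)+2$. Moreover, we have
\begin{equation}\label{additive}
\lambda(r\x_i+\z)=\lambda(r\x_i)+\lambda(\z)\qquad\text{for }0\le r\le a_i-1\text{ and }\z\in\L_{i+1}.
\end{equation}

\begin{lemma}\label{lipschitz}
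For all $\y\in\L$ and all $i$, we have $0\le\lambda(\y+\x_i)-\lambda(\y)\le1$.
\end{lemma}

\begin{proof}
We use descending induction on $i$. Adding $\x_i$ does not change $r_1,\dots,r_{i-1}$, so we may assume $\y=r\x_i+\z$ as in \eqref{additive}. If $r\le a_i-2$, the claim is clear. If $r=a_i-1$, then $\y+\x_i=\c+\z-\varepsilon_i\x_{i+1}$. Hence
\[\lambda(\y+\x_i)-\lambda(\y)=1-\big(\lambda(\z)-\lambda(\z-\varepsilon_i\x_{i+1})\big).\]
The term in parentheses is $0$ if $\varepsilon_i=0$. Otherwise it is $0$ or $1$ by induction.
\end{proof}

\begin{lemma}\label{negative}
If $F$ is $\lambda$-linear, then $\Hom(F,F[-p])=0$ for all $p>0$.
\end{lemma}

\begin{proof}
Replace $F$ by its minimal free resolution. A component of a chain map $F\to F[-p]$ is a map $R\{\y\}\to R\{\z\}$ with $\lambda(\y)=\lambda(\z)-p$. It can be non-zero only if $\y\ge\z$. In that case $\lambda(\y)\ge\lambda(\z)$ by Lemma \ref{lipschitz}, a contradiction.
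\end{proof}

\subsection{An exceptional sequence adapted to $\lambda$}
We define sequences $\EE_i$ in $\TT_i$ by descending induction, starting with $\EE_{n+1}=(\kk)$. Write $a=a_i$ and $a'=a_{i+1}$ as before. If $\varepsilon_i=0$, put
\[\EE_i=(\psi_0\EE_{i+1},\dots,\psi_{a-2}\EE_{i+1}).\]
If $\varepsilon_i=1$, put $\mathcal G_h=\varphi_{a-2,h}\EE_{i+2}[\lambda(h\x_{i+1})]$ and
\[\EE_i=(\psi_0\EE_{i+1},\dots,\psi_{a-3}\EE_{i+1},\ \mathcal G_0,\dots,\mathcal G_{a'-1},\ \psi_{a-2}\EE_{i+1}).\]
The blocks $\mathcal G_h$ stand before the last block. This position is what makes assertion (c) below true together with (b).

\begin{proposition}\label{adapted}
The following assertions hold.
\begin{itemize}
\item[(a)] $\EE_i$ is a full exceptional sequence in $\TT_i$.
\item[(b)] $\Hom(E,\kk\{\y\}[s])=0$ for all $E\in\EE_i$, $\y\in\L_i$ and $s<\lambda(\y)$.
\item[(c)] $\kk\{\y\}[\lambda(\y)]\in\UU(\EE_i)$ for all $\y\in\L_i$.
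\end{itemize}
\end{proposition}

\begin{proof}
(a) By Lemma \ref{homs} and induction, each block is an exceptional sequence, and the blocks $\mathcal G_h$ are mutually orthogonal. Morphisms between different blocks can only go from $\psi_r\EE_{i+1}$ to $\psi_{r+1}\EE_{i+1}$, from $\psi_{a-3}\EE_{i+1}$ to $\mathcal G_h$, or from $\mathcal G_h$ to $\psi_{a-2}\EE_{i+1}$. So $\EE_i$ is exceptional. Fullness follows from (c).

(b) By induction and \eqref{additive}, we have $E=K\{\z\}[\lambda(\z)]$ for some $\z\in\L_i$. Here $K$ is a tensor product of factorizations $\langle X_t;v_t\rangle$ with distinct indices $t$. Consider the generators of $K$. A non-zero morphism $E\to\kk\{\y\}[s]$ requires
\begin{equation}\label{types}
\y=\z+\sum_{t\in J}\x_t+h\c\quad\text{and}\quad s=\lambda(\z)+|J|+2h
\end{equation}
for some set of indices $J$ and some $h\in\Z$. By Lemma \ref{lipschitz}, this implies $s\ge\lambda(\y)$.

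(c) For $i=n+1$, this follows from $\{\c\}[2]\simeq\mathrm{id}$. Let $i\le n$ and $\UU=\UU(\EE_i)$. Write $\y=r\x_i+\z$ with $0\le r\le a-1$ and $\z\in\L_{i+1}$, and put $s=\lambda(\z)$.

If $r\le a-2$, then $\kk\{\y\}[\lambda(\y)]=\psi_r(\kk\{\z\}[s])$ belongs to $\UU$ by induction. It remains to consider $r=a-1$, where $\lambda(\y)=s+1$. We divide the proof into two cases.

\emph{Case $1$}: $\varepsilon_i=0$. The assertion follows from Lemma \ref{slide}(a).

\emph{Case $2$}: $\varepsilon_i=1$. We claim that
\begin{equation}\label{Pi}
P_i\{\rho\x_i+\z\}[\lambda(\rho\x_i+\z)]\in\UU\qquad\text{for all }0\le\rho\le a-1\text{ and }\z\in\L_{i+1}.
\end{equation}
Write $\z=h\x_{i+1}+\z\,'$ with $0\le h\le a'-1$ and $\z\,'\in\L_{i+2}$. By \eqref{additive}, we have
\[P_i\{(a-2)\x_i+\z\}[s]=\varphi_{a-2,h}\big(\kk\{\z\,'\}[\lambda(\z\,')]\big)[\lambda(h\x_{i+1})].\]
This belongs to $\UU$ by induction, which proves \eqref{Pi} for $\rho=a-2$.

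For $\rho\le a-3$, Lemma \ref{slide}(b) shows that $P_i\{\rho\x_i+\z\}[s]$ is an extension of $\kk\{\rho\x_i+\z\}[s]$ and $P_i\{(\rho+1)\x_i+\z\}[s]$. So \eqref{Pi} follows by descending induction on $\rho$.

For $\rho=a-1$, we rotate the triangle of Lemma \ref{slide}(b). It shows that $P_i\{(a-1)\x_i+\z\}[s+1]$ is an extension of $\kk\{(a-2)\x_i+\z\}[s]$ and $P_i\{(a-2)\x_i+\z\}[s+1]$. Both belong to $\UU$, and the claim is proved.

Finally, $\kk\{\y\}[\lambda(\y)]$ is an extension of $P_i\{\y\}[\lambda(\y)]$ and $P_i\{\y+\x_i\}[\lambda(\y)+1]$. We have $\lambda(\y)+1\ge\lambda(\y+\x_i)$ by Lemma \ref{lipschitz}. So both terms belong to $\UU$ by \eqref{Pi}.
\end{proof}

\subsection{Completion by line bundles}
Assume $\delta(\w)\le0$ and put
\[I=\{\y\in\L\mid\delta(\y)\ge0\},\qquad W=\{\y\in\L\mid0\le\delta(\y)<-\delta(\w)\}.\]
Let $\mathcal A$ be the sequence consisting of the objects $R\{\y\}[\lambda(\y)]$ with $\y\in W$, in non-increasing order of $\delta(\y)$, followed by $\Phi\EE_1$. The next lemma is Orlov's decomposition in the form we need.

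\begin{lemma}\label{complete}
The sequence $\mathcal A$ is a full exceptional sequence in $\DD_I$. Moreover, $\Hom^*(F,R\{\y\})=0$ for all $F\in\DD_I$ and $\y\in I\setminus W$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{local}. Since $I\subset I+\w$, we have $\CC_I\subset\DD_I$. The local cohomology of $R\{\y\}$ lies in degrees $\le\y+\w$, so $R\{\y\}\in\DD_I$ for $\y\in W$. The sequence is exceptional by \eqref{local} and Proposition \ref{adapted}(a).

Let $F\in\DD_I$, and take the triangle $\Phi F\to F\to P\to\Phi F[1]$ of Theorem \ref{orlov}(b). Then $P\in\DD_I$, and we may assume that $P$ is a minimal bounded complex of free modules. Choose a summand $R\{\y\}$ of one of its terms with $\delta(\y)$ maximal. The projection onto this summand shows that $\Hom^*(P,R\{\y\})\ne0$, so $\y\in W$. Hence all generators of $P$ have degrees in $W$, and $F\in\thick\mathcal A$.
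\end{proof}

We can now prove the main result of this section.

\begin{proof}[Proof of Theorem \ref{fano}]
Apply Lemma \ref{silting} to $\mathcal A$. We obtain $T\in\UU(\mathcal A)$ with $\thick T=\DD_I$ and $\Hom(T,T[p])=0$ for $p>0$. By Theorem \ref{orlov}(a) and Lemma \ref{negative}, it suffices to show that $T$ is $\lambda$-linear.

(1) We show that $\Hom(T,\kk\{\y\}[s])=0$ for $s<\lambda(\y)$.

Let $\mathcal V$ be the class of complexes with this property for all $\y$. It is closed under extensions and positive shifts. It contains each $R\{\y\}[\lambda(\y)]$. It also contains $\Phi\EE_1$ by \eqref{gens} and Proposition \ref{adapted}(b). Hence $T\in\UU(\mathcal A)\subset\mathcal V$.

(2) We show that $\Hom(T,\kk\{\z\}[s])=0$ for $s>\lambda(\z)$.

This is clear if $\z\notin I$, since $T$ lives in $I$. Let $\z\in I$ and $N=\kk\{\z\}[\lambda(\z)]$. Consider the triangle
\[\Phi N\to N\to P\to\Phi N[1]\]
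of Theorem \ref{orlov}(b). By Proposition \ref{adapted}(c), we have $\Phi N\in\UU(\mathcal A)$. In particular, $\Hom(T,\Phi N[p])=0$ for $p>0$, and $\Phi N\in\mathcal V$.

By Tate's resolution of the residue field of a hypersurface \cite{Ta}, the generators of the minimal free resolution of $N$ have degrees $\y$ and homological degrees $s$ as in \eqref{types}, with $h\ge0$. So $N\in\mathcal V$ by Lemma \ref{lipschitz}, and therefore $P\in\mathcal V$.

The complex $P$ is perfect and lives in $I$. Hence it is an iterated extension of objects $R\{\y\}[s]$ with $\y\in I$ and $s\ge\lambda(\y)$. Those with $\y\in W$ belong to $\UU(\mathcal A)$. The others receive no morphisms from any shift of $T$, by Lemma \ref{complete}. Thus $\Hom(T,P[p])=0$ for $p>0$. The triangle now gives $\Hom(T,N[p])=0$ for $p>0$, as required.
\end{proof}

\section{The anti-Fano case}\label{sec:antifano}

When $\delta(\w)>0$, objects have to be removed from $\TT$ instead of being added. In this situation we obtain a stronger conclusion.

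\begin{theorem}\label{antifano}
Let $f$ be loop-free with $\delta(\w)\ge0$. Then $\Db(\coh\X)$ has a full strong exceptional sequence.
\end{theorem}

\subsection{A strong exceptional sequence in the stable category}
We follow the recursive construction of Hirano and Ouchi \cite{HO}. We include a proof because we need the additional property (b) below.

Let $\FF_{n+1}=(\kk)$. For $i\le n$, write $a=a_i$ and $a'=a_{i+1}$. The sequence $\FF_i$ begins with the blocks
\[\psi_r\FF_{i+1}[r]\qquad(r=0,\dots,a-2).\]
If $\varepsilon_i=0$, these are all its blocks. If $\varepsilon_i=1$, they are followed by
\[\varphi_{a-1,h}\FF_{i+2}[a-1+h]\quad(h=0,\dots,a'-2)\qquad\text{and}\qquad\varphi_{a-1,a'-1}(\Se_{i+2}\FF_{i+2})[a+a'-2].\]

Consider the box
\[\Box_i=\Big\{\sum_{t\ge i}r_t\x_t\ \Big|\ 0\le r_t\le a_t-2\Big\}\subset\L_i.\]
For $\y=\sum_tr_t\x_t\in\Box_i$, the object $K_{\y}:=\kk\{\y\}[\sum_tr_t]$ is a member of $\FF_i$.

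\begin{proposition}\label{strong}
The following assertions hold.
\begin{itemize}
\item[(a)] $\FF_i$ is a full strong exceptional sequence in $\TT_i$.
\item[(b)] Let $F\in\FF_i$ and $\y\in\Box_i$ with $\Hom^*(F,K_{\y})\ne0$. Then $F=K_{\z}$ for some $\z\in\Box_i$ with $\z\le\y$.
\end{itemize}
\end{proposition}

\begin{proof}
We argue by descending induction on $i$.

(a) By Lemma \ref{homs}, the sequence is exceptional. The same lemma shows that all morphisms lie in degree zero, except possibly those from $\psi_{a-2}\FF_{i+1}[a-2]$ to the $\varphi$-blocks. For these, it gives
\[\Hom\big(\psi_{a-2}Y[a-2],\ \varphi_{a-1,h}Z[a-1+h][p]\big)=\Hom(Y,\psi_hZ[h][p]),\]
where $Y\in\FF_{i+1}$.

If $h\le a'-2$, then $\psi_hZ[h]\in\FF_{i+1}$, so this vanishes for $p\ne0$. If $h=a'-1$, then $Z=\Se_{i+2}Z'$ with $Z'\in\FF_{i+2}$. By \eqref{serre}, we have
\[\psi_hZ[h]=\Se_{i+1}Y',\qquad\text{where }Y'=\psi_{h-1}Z'[h-1]\in\FF_{i+1}.\]
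So the space is dual to $\Hom(Y',Y[-p])$, and it again vanishes for $p\ne0$.

For fullness, note that $\thick\FF_i$ contains $\kk\{r\x_i+\z\}$ for all $0\le r\le a-2$ and $\z\in\L_{i+1}$. If $\varepsilon_i=0$, Lemma \ref{slide}(a) gives the remaining shifts of $\kk$. If $\varepsilon_i=1$, then $\thick\FF_i$ also contains $P_i\{(a-1)\x_i+\z\}$ for all $\z\in\L_{i+1}$. By Lemma \ref{slide}(b), it contains all $P_i\{\y\}$, and hence all $\kk\{\y\}$.

(b) Write $\y=r\x_i+\y\,'$ with $\y\,'\in\Box_{i+1}$, so that $K_{\y}=\psi_rK_{\y\,'}[r]$. By Lemma \ref{homs}(c), $F$ does not lie in a $\varphi$-block. By Lemma \ref{homs}(a), we have $F=\psi_{r'}F'[r']$ with $r'\le r$ and $\Hom^*(F',K_{\y\,'})\ne0$. The induction hypothesis for $F'$ gives the assertion.
\end{proof}

\subsection{The choice of the upset}
Assume $\delta(\w)\ge0$. For the usual upset $\{\delta\ge0\}$, the residue fields to be removed need not be members of $\FF_1$. We use instead
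\[I=\bigcup_{\ell\ge0}(\L_++\ell\w),\qquad B=I\setminus(I+\w).\]
Then $I$ and $I+\w\subset I$ are upsets on which $\delta$ is bounded below.

\begin{lemma}\label{box}
We have $B\subset\Box_1$. If $\y\in B$ and $\z\in\Box_1$ satisfy $\z\le\y$, then $\z\in B$.
\end{lemma}

\begin{proof}
By definition $B=\L_+\setminus(I+\w)$. Let $\y=\sum_ir_i\x_i\in B$ with all $r_i\ge0$. Suppose that $r_i\ge a_i-1$ for some $i$. Then $m_i$ divides $\prod_tX_t^{r_t+1}$, so
\[\y-\w=\sum_t(r_t+1)\x_t-\c\in\L_+.\]
This gives $\y\in I+\w$, a contradiction. Hence $\y\in\Box_1$. The second assertion holds because $I+\w$ is an upset.
\end{proof}

\begin{lemma}\label{perp}
There is a triangle equivalence
\[\Db(\coh\X)\simeq\{M\in\TT\mid\Hom^*(M,\kk\{\y\})=0\text{ for all }\y\in B\}.\]
\end{lemma}

\begin{proof}
By definition, $\DD_{I+\w}$ consists of the objects of $\CC_I$ which live in $I+\w$. An object $\Phi M$ lives in $I+\w$ if and only if its minimal free resolution has no generator with degree in $B$. By \eqref{gens}, this means $\Hom^*_\TT(M,\kk\{\y\})=0$ for all $\y\in B$. Now apply Theorem \ref{orlov}(a) to the upset $I+\w$.
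\end{proof}

\begin{proof}[Proof of Theorem \ref{antifano}]
By Lemma \ref{box}, the objects $K_{\y}$ with $\y\in B$ are members of $\FF_1$. Let $\FF'$ be the sequence obtained by deleting them. It is strong exceptional by Proposition \ref{strong}(a).

By Proposition \ref{strong}(b) and Lemma \ref{box}, we have $\Hom^*(F,K_{\y})=0$ for all $F\in\FF'$ and $\y\in B$. So moving the $K_{\y}$ with $\y\in B$ to the front of $\FF_1$, in their original order, gives another full exceptional sequence. Hence $\thick\FF'$ is the left orthogonal of these objects. By Lemma \ref{perp}, it is equivalent to $\Db(\coh\X)$.
\end{proof}

\section{Endomorphism algebras and examples}\label{sec:end}

The sequences $\EE_i$ and $\FF_i$ have the same length $N_i$. It is determined by
\[N_{n+1}=1,\qquad N_i=(a_i-1)N_{i+1}+\varepsilon_ia_{i+1}N_{i+2}.\]
By \cite{HO}, $N_1$ is the Milnor number of the Berglund-H\"ubsch transpose of $f$.

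\begin{theorem}\label{main}
Let $f$ be a loop-free invertible polynomial. Then $\Db(\coh\X)$ has a tilting object $T$, and $\Lambda=\End(T)$ has the following properties.
\begin{itemize}
\item[(a)] $\Lambda$ has finite global dimension, and $\Db(\coh\X)\simeq\Db(\modd\Lambda)$.
\item[(b)] $\Lambda$ has $N_1-a_1\cdots a_n\,\delta(\w)$ simple modules.
\item[(c)] If $\X$ is not Fano, then $T$ can be chosen so that the quiver of $\Lambda$ is acyclic.
\end{itemize}
\end{theorem}

\begin{proof}
The existence of $T$ and assertion (c) follow from Theorems \ref{fano} and \ref{antifano}.

(a) By \cite{Ke}, we have $\Db(\coh\X)\simeq\mathsf K^{\mathrm b}(\proj\Lambda)$. This category has a full exceptional sequence, so it is right admissible in $\Db(\modd\Lambda)$. Its right orthogonal is zero, and hence the two categories coincide.

(b) The number of simple modules is the rank of the Grothendieck group. This is $N_1+|W|$ if $\delta(\w)\le0$, and $N_1-|B|$ if $\delta(\w)\ge0$. Both $W$ and $B$ are empty if $\delta(\w)=0$. Otherwise the relevant one is a set of representatives of $\L/\Z\w$. Since $|\L/\Z\c|=a_1\cdots a_n$ and $\delta(\c)=1$, this group has order $a_1\cdots a_n|\delta(\w)|$.
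\end{proof}

\begin{example}
(1) Let $f=X_1^3X_2+X_2^4+X_3^4$. Then $N_1=30$ and $\delta(\w)=\frac14$, so $\FF'$ has $30-12=18$ members. This agrees with the fact that $\X$ is the weighted projective line of type $(3,4,12)$.

(2) Let $f=X_1^4X_2+X_2^4X_3+X_3^4X_4+X_4^5$, so that $\X$ is a quotient of a quintic surface. Here $N_1=269$ and $|B|=64$. We obtain a full strong exceptional sequence of length $205$.

(3) Let $f=X_1^2X_2+X_2^2X_3+X_3^2X_4+X_4^2X_5+X_5^3$, the chain analogue of the cubic threefold in \cite{FKK2}. The tilting object is built from $37$ matrix factorizations and $32$ line bundles, and $\Lambda$ has $69$ simple modules.
\end{example}

\begin{remark}\label{loops}
Our tilting objects are complexes, and we do not claim that they can be chosen to be vector bundles. The hypothesis on $f$ is used through the filtration $\L=\L_1\supset\dots\supset\L_{n+1}=\Z\c$. For a loop polynomial, each single $\x_i$ generates $\L/\Z\c$, so no such filtration exists and Lemma \ref{homs} is not available. Thus our argument does not decide the question of Lekili and Ueda for polynomials with a summand of loop type.
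\end{remark}

\end{document}
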